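# Deterministic (Δ+1)-Coloring in O(log log* n) Low-Space MPC Rounds Above Polylogarithmic Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czumaj, Davies and Parter gave a deterministic $O(\log\log\log n)$-round algorithm for $(\Delta+1)$-list coloring in low-space MPC, using exponential local computation. For every $\Delta$ above a fixed power of $\log n$, we give a deterministic algorithm with $O(\log\log^* n)$ rounds, polynomial local computation and linear total space. For the remaining degrees we obtain $O(\log\log\log n)$ rounds with polynomial local computation.

## 1. Introduction

In low-space MPC, each machine has $O(n^\phi)$ words of memory, for a constant $\phi\in(0,1)$. It sends and receives $O(n^\phi)$ words per round. In $(\Delta+1)$-list coloring, the input is a graph with $n$ vertices, $m$ edges and maximum degree at most $\Delta\le n$. Each vertex $v$ has a list $L_v$ of $\Delta+1$ colors, and we seek a proper coloring from the lists.

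### Previous results

- Chang, Fischer, Ghaffari, Uitto and Zheng [CFGUZ19], combined with [RG20], give a randomized $O(\log\log\log n)$-round algorithm. Ghaffari and Grunau [GG26] still list this as the best known bound.
- Czumaj, Davies and Parter [CDP21] match it deterministically, with total space $\widetilde O(m+n^{1+\phi})$. They need exponential local computation or non-uniform advice, and their bound does not improve for large $\Delta$.
- Coy, Czumaj, Davies-Peck and Mishra [CCDM24] extend this bound to $(\deg+1)$-list coloring, again with brute-force pseudorandom generators.
- With polynomial local computation and no advice, the best deterministic bound we know of is $O(\log\Delta+\log\log n)$ [CDP20].
- For $\Delta\ge\log^{2+\Omega(1)}n$, Halldórsson, Nolin and Tonoyan [HNT21] give a randomized $O(\log^*n)$-round distributed algorithm. Simulating or derandomizing it round by round costs order $\log^*n$ MPC rounds. Graph exponentiation gives a randomized $O(\log\log^*n)$-round simulation, but it needs $\Delta^{\Theta(\log^*n)}$ words per vertex, and hence $\Delta\le n^{O(1/\log^*n)}$.

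### Our result

**Theorem 1.** There is an absolute constant $C$ such that, for every $\phi\in(0,1)$, $(\Delta+1)$-list coloring has a deterministic, uniform low-space MPC algorithm with polynomial local computation and the following costs.

**(a)** If $\Delta\ge\log^Cn$, it takes $O(\log\log^*n)$ rounds and total space $O(n\Delta)$, which is the input size. For ordinary $(\Delta+1)$-coloring, the total space is $O(m+n)$.

**(b)** If $\Delta<\log^Cn$, it takes $O(\log\log\log n)$ rounds and total space $n^{1+o(1)}$. This part also holds for $(\deg+1)$-list coloring.

Theorem 1 removes the exponential computation from the main theorem of [CDP21] for every $\Delta$. For every $\Delta\ge\log^Cn$ it also reduces the rounds and makes the space optimal. For polynomial degrees such as $\Delta=n^{(1-\phi)/2}$, we know of no earlier $o(\log^*n)$ bound, even randomized.

We do **not** improve the number of rounds for $\Delta<\log^Cn$. As discussed in [CCDM24], there is conditional evidence that $o(\log\log\log n)$ rounds for all $\Delta$ would require a $(\log\log n)^{o(1)}$-round LOCAL algorithm. The constant $C$ is large and is not optimized.

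### Ideas and credit

The outline follows the distributed coloring literature. We use:

- almost-cliques and slack generation [EPS15, HSS16, CLP20];
- external degree and antidegree bounded by sparsity, and put-aside sets [HKMT21, HNT21];
- multi-color trials and contention [SW10, CLP20];
- partitioning and sparsifying the lists [Par18, CFGUZ19, CDP20, CDP21].

We prove the versions we need. Four further ingredients give the improvement.

1. Before each main random step, we split the vertices and colors into classes that do not interact. Each class uses only $O(\log\Delta)$ random bits and needs only a guarantee in expectation. Concentration comes from averaging over classes, so no general-purpose pseudorandom generator is needed.
2. An almost-clique chooses its colors by picking one matching from a König edge coloring. This takes $O(\log\Delta)$ bits and replaces the random permutation that was the obstacle in [CDP21].
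3. The only part with a non-constant number of rounds runs on a graph of degree $\operatorname{poly}(\log\log\log n)$, where exponentiation is cheap. Three expander-walk trials then finish the coloring.
4. For small $\Delta$, we bound the number of uncolored vertices in each ball rather than in each component. This allows all trials together to use $O(\log n)$ random bits.

## 2. Tools

Logarithms are base 2, and $n$ is sufficiently large. Vertices and colors are integers of size $n^{O(1)}$. We write $d_v=|N(v)|$ and $N[v]=N(v)\cup\{v\}$.

When a vertex is colored, its color is deleted from its neighbors' lists. The *slack* of $v$ in a set $U$ of uncolored vertices is $|L_v|-|N(v)\cap U|$. It does not decrease when vertices of $U$ are colored and removed from $U$.

We use five known facts.

**(F1) Primitives** [GSZ11, LW10]. Sorting, broadcast and aggregation take $O(1)$ deterministic rounds and linear space. All radius-$r$ balls can be collected in $O(\log(r+1))$ rounds. The space per vertex is polynomial in the largest ball size and must fit on a machine.

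**(F2) Seed selection** [CPS17, CDP20]. Consider $n^{O(1)}$ tests of an $O(\log n)$-bit seed, each of which one machine can evaluate in polynomial time. If the expected number of failed tests is below 1, then a seed passing all tests can be found in $O(1)$ rounds. This uses polynomial local time and space linear in that occupied by the tests, plus $O(n^\phi)$.

The method fixes $(\phi/2)\log n$ bits at a time. For each value of these bits, every machine counts its failures over all completions of the seed, and the counts are added up.

**(F3) Almost independent hashing** [NN93, AGHP92]. For a universe of size $n^{O(1)}$, there is an explicit family of functions to $\{0,1\}^\ell$ whose values at any $k$ distinct points are within total variation distance $\delta$ of uniform. Its seed length is $O(k\ell+\log(1/\delta)+\log\log n)$.

**(F4) Expander walks** [HLW06, Section 3]. From $O(\ell+t)$ random bits one can efficiently generate $z_1,\dots,z_t\in\{0,1\}^\ell$ with the following property. For any sets $W_1,\dots,W_t$ of density at most $1/4$, we have $\Pr[z_i\in W_i\text{ for all }i]\le2^{1-t}$.

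**(F5) Deterministic LOCAL coloring** [RG20]. On graphs with at most $n'$ vertices and distinct $O(\log n')$-bit identifiers, $(\deg+1)$-list coloring takes $(\log n')^{O(1)}$ deterministic LOCAL rounds. The algorithm is a network decomposition followed by greedy coloring, and its local computation is polynomial.

### Concentration

Let $h$ map a universe of size $n^{O(1)}$ to strings of $O(\log x)$ bits. Call $X=\sum_{i=1}^MX_i$ an *$(M,\Lambda)$-sum* if:

- each $X_i\in[0,1]$ depends on the values of $h$ at one or two fixed points;
- each term shares a point with at most $\Lambda$ terms, itself included.

Let $\mu$ be the mean of $X$ for a truly random $h$. The next lemma is a variant of the moment bound of [BR94].

**Lemma 2.** Let $\log^3n\le x\le n$ and $\log x\le\lambda=O(\log n)$. There is an explicit family with seed length $O(\lambda)$ such that every $(M,\Lambda)$-sum with $M\le M_0=x^{O(1)}$ satisfies
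$$\Pr\big[|X-\mu|>x\sqrt{M\Lambda}\big]\le2^{-\lambda}.$$

*Proof.* We may assume $\Lambda\le M$. Let $k=2\lceil(\lambda+1)/\log x\rceil$, so $k\le\sqrt x$.

For a truly random $h$, expand $\mathbb E(X-\mu)^k$ over $k$-tuples of centered terms. A tuple contributes zero unless each of its terms shares a point with another, and it always contributes at most 1. For a contributing tuple, the sharing graph on the $k$ positions has a rooted spanning forest with $j\le k/2$ roots. There are at most $k^k$ rooted forests, and each fits at most $M^j\Lambda^{k-j}\le(M\Lambda)^{k/2}$ tuples. So the moment is at most $k^k(M\Lambda)^{k/2}$.

Now use (F3) for $2k$ points with $\delta=M_0^{-k}/2$. The seed length is $O(k\log x)=O(\lambda)$, and the moment changes by at most 1. Markov's inequality bounds the probability by $2(k/x)^k\le2x^{-k/2}\le2^{-\lambda}$. ∎

We always take $x$ to be a power of two. The lemma has two consequences.

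**Balancing.** Take $n^{O(1)}$ such sums, each described on one machine. By Lemma 2 and (F2), in $O(1)$ rounds we can find $h$ for which every sum is within $x\sqrt{M\Lambda}$ of its mean. We call this $h$ *balanced*. In particular, for a specified set $Z$ and a range of hash values of probability $p$, the number of elements of $Z$ hashed to that range is $p|Z|\pm x\sqrt{|Z|}$.

**Thinning.** Given a set $U_0$ and a family of sets $Z$ of size $x^{O(1)}$, obtain $U_{i+1}$ from $U_i$ by balanced sampling at rate $1/x$. Each step has error at most $x\sqrt{|Z\cap U_i|}\le|Z\cap U_i|/x^2+x^4/4$. Hence, for $i=O(1)$,
$$\frac{|Z\cap U_0|}{2x^i}-x^4\le|Z\cap U_i|\le\frac{2|Z\cap U_0|}{x^i}+x^4.\tag{1}$$

## 3. Reduction to a core problem

Sections 4–6 prove the following statement.

**Proposition 3.** There is an absolute constant $A\ge1$ with this property. Let $\Delta$ be an integer with $\Delta\ge\log^{2000}n$ and $\Delta^A\le n^\phi$. Consider a graph with at most $n$ vertices, maximum degree at most $\Delta$, and
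$$\max(d_v+1,\ \Delta-\Delta^{0.9})\le|L_v|\le\Delta+1\quad\text{for all }v.$$
It can be colored deterministically in $O(\log\log^*n)$ rounds with polynomial local computation. The space is $\Delta^A$ words per vertex, plus $O(n^\phi)$.

### Proof of Theorem 1(a) for lists

We use a variant of the degree reduction of [CFGUZ19, CDP21]. Denote the input degree bound by $\Delta_0$, and assume $\Delta_0\ge\log^{C_0}n$ with $C_0=11\cdot201A$. Let $y$ be the largest power of two with $y^{11A}\le\min(\Delta_0,n^\phi)$. Then $y\ge\log^{200}n$.

For real $\Delta$, a *$(\Delta,\varepsilon)$-instance* has maximum degree at most $\Delta$ and $|L_v|\ge\max(d_v+1,(1-\varepsilon)\Delta)$. We trim its lists to at most $\lfloor\Delta\rfloor+1$ colors. The input is a $(\Delta_0,0)$-instance.

Suppose $\Delta\ge y^{11}$ and $\varepsilon=O(y^{-2})$. Hash vertices and colors to $[y]\times[y]$. The second coordinate is the *bin*. A vertex is *postponed* if its first coordinate is 1.

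Cut each neighborhood and each list into at most $2\Delta/y^{10}$ pieces of size at most $y^{10}$. Balance the hash on all pieces, with $x=y$. Every count on a whole neighborhood or list then has error at most $(2\Delta/y^{10})y^6\le\eta:=\Delta/y^3$.

First color the vertices that are not postponed, each using only the colors of its own bin. Edges between bins can be deleted. Degrees are at most $\Delta/y-\Delta/y^2+\eta$. Lists have size at least $(1-\varepsilon)\Delta/y-\eta$, which is larger.

Then color the postponed vertices. Their degrees are at most $\Delta/y+\eta$. Each has lost at most $(1-1/y)d_v+\eta$ colors, so it keeps at least $|L_v|/y-\eta\ge(1-\varepsilon)\Delta/y-\eta$. Its slack is still positive.

Both subproblems are $(\Delta/y+\eta,\ \varepsilon+2y^{-2})$-instances, and we recurse on them in order. The depth is $O(\log\Delta_0/\log y)=O(1)$. So there are $O(1)$ final instances, each with $y^{10}\le\Delta<y^{11}$ and $\varepsilon=O(y^{-2})\le\Delta^{-0.1}$.

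Proposition 3 applies to each, with $\lfloor\Delta\rfloor$ as the degree bound, and uses at most $y^{11A}\le\Delta_0$ words per vertex. On a graph with $n'\le n$ vertices the total space is $O(n'\Delta_0+n^\phi)$. ∎

### Ordinary coloring in space O(m+n)

Let $C=2C_0+3$ and $\theta=\log^{C_0}n$. We color three groups of vertices in order.

*Degree above $\Delta/16$.* Write out these vertices' lists, which takes $O(m)$ words, and apply the list algorithm.

*Degree in $(\theta,\Delta/16]$.* Put $v$ in class $j\ge4$ if $\Delta/2^{j+1}<d_v\le\Delta/2^j$, and let $\Delta_j=\lfloor\Delta/2^j\rfloor$. Give each nonempty class a private set of $2\Delta_j+1$ colors. This uses at most $\Delta/2$ colors in all. After deleting colors used by its neighbors in the first group, each vertex retains at least $\Delta_j+1$ of its private colors. Since $\Delta_j>\theta$, the list algorithm colors the $O(\log n)$ classes in parallel, in total space $O(m+n)$.

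*Degree at most $\theta$.* We use Linial's construction [Lin92]. Take a prime $q\in[\sqrt\Delta/4,\sqrt\Delta/2]$, and identify $\mathbb F_q^2$ with colors outside the private sets. Let $f_v$ be the polynomial whose coefficients are the binary digits of $v$. Two such polynomials agree at $O(\log n)$ points. Vertex $v$ takes a color $(a,f_v(a))$ that no colored neighbor uses, with $f_v(a)\ne f_u(a)$ for all neighbors $u$. Only $O(\theta\log n)<q$ values of $a$ are excluded. ∎

## 4. Instances of low contention

In Sections 4–6, $\Delta$ is as in Proposition 3, and $x$ is the power of two with
$$x^{500}\le\Delta<(2x)^{500}.$$
Thus $x\ge\log^3n$ and $\Delta=\Theta(x^{500})$. All graphs have degree at most $\Delta$, and all lists have size at most $\Delta+1$.

Every step will use $\Delta^{O(1)}$ words per vertex, with an absolute exponent. This determines $A$. In particular, constant-radius balls fit on a machine.

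### Short seeds and averaging

A seed is *short* if it has $O(\log x)$ bits. There are $\Delta^{O(1)}$ short seeds, so we can run a procedure on all of them in parallel.

**Five-wise choices.** Suppose each of several objects must choose from a given distribution on at most $\Delta+2$ outcomes. Give each object $\lceil30\log\Delta\rceil$ bits from (F3). With a short seed, any five choices are then within total variation distance $\Delta^{-20}$ of independent choices with the given distributions.

Consider a sum of at most $\Delta^6$ terms in $[-1,1]$, each depending on at most five choices. Its expectation is within $\Delta^{-13}$ of its value under full independence.

**Averaging.** Suppose vertices and colors are split into $B\le x^{O(1)}$ classes. Class $j$ runs a partial coloring procedure with a short seed $z_j$, using only its own colors. The union of these colorings is proper for every choice of seeds.

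Consider quantities $\sum_jX_j(z_j)$, where $X_j\in[0,\Gamma]$ is determined by the outcomes of the class-$j$ neighbors of a given vertex. That vertex can tabulate each $X_j$ over all short seeds. Apply balancing to the function $j\mapsto z_j$. In $O(1)$ further rounds we obtain seeds for which all these quantities satisfy
$$\sum_jX_j(z_j)=\sum_j\mathbb EX_j\pm x\Gamma\sqrt B.\tag{2}$$

### Two randomized procedures

The *contention* of an instance with nonempty lists is $\max_v\sum_{u\in N(v)}1/|L_u|$.

**Lemma 4.** Let $b=\Theta((\log\log\log n)^2)$ be a power of 256. Suppose all lists have size at least $b$ and the contention is at most $2^{-10}$. There is a procedure with a short seed that takes $O(\log\log^*n)$ MPC rounds and leaves each vertex uncolored with probability $O(1/b)$.

*Proof.* **Sparsification.** Cut $L_v$ into blocks of $b$ colors, discarding the remainder. Using five-wise choices, each $v$ picks a uniform block $S_v$. Let $Y_{v,c}$ be the number of neighbors $u$ with $c\in S_u$. Call $v$ *good* if $Y_{v,c}\le b/256$ for all $c\in S_v$.

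Under full independence, $\Pr[c\in S_u]\le2b/|L_u|$. So $Y_{v,c}$ has mean $\mu_c\le b/512$ and fourth central moment at most $\mu_c+3\mu_c^2\le b^2$. With five-wise choices, therefore,
$$\mathbb E\sum_{c\in L_v}\mathbf 1[c\in S_v]\,(Y_{v,c}-\mu_c)^4\le b^3+\Delta^{-13}.$$
If $v$ is not good, this sum is at least $(b/512)^4$. Hence $v$ is good with probability $1-O(1/b)$.

Keep only the good vertices, and only the edges $uv$ with $S_u\cap S_v\ne\emptyset$. The resulting graph $J$ has maximum degree at most $b^2/256$. For the rest of the proof, neighbors are taken in $J$.

**Trials.** Put $a_1=16$ and $a_{t+1}=\min(\lfloor e^{a_t/4}\rfloor,b^{1/8})$. Let $T$ be the first index with $a_T=b^{1/8}$. Then $T=O(\log^*b)$ and $\sum_{t\le T}1/a_t\le1/4$.

In stage $t=1,\dots,T$, each uncolored vertex $v$ marks each color of $S_v$ with probability $a_t/b$. Order the marks by stage, and within a stage by vertex identifier. A vertex takes a color it has just marked if no neighbor marked that color earlier in this order. The resulting coloring is proper.

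The outcome at a vertex depends only on its radius-$T$ ball in $J$, which has at most $b^{2T}$ vertices. For the analysis, restrict $J$ to this ball, and first assume the marks are independent.

Let $I_t$ be the following statement: at the start of stage $t$, for all $v$ and all $c\in S_v$, at most $b/a_t^2$ uncolored neighbors $u$ of $v$ have $c\in S_u$. Goodness gives $I_1$. Condition on a history satisfying $I_t$. By Hoeffding's inequality, each of the following bounds fails with probability at most $\exp(-2b^{1/3})$.

- For a given $v$, its neighbors mark at most $b/a_t+b^{2/3}$ colors of $S_v$ in stage $t$. Indeed, each color is marked by some neighbor with probability at most $1/a_t$, independently across colors.
- Call an uncolored $u$ *unlucky* if, at its turn, at least $b/2$ colors of $S_u$ have never been marked by a neighbor, yet $u$ marks none of them. Given all earlier marks, this has probability at most $e^{-a_t/2}$. By binomial domination, for given $v$ and $c\in S_v$, at most $e^{-a_t/2}b/a_t^2+b^{2/3}$ neighbors $u$ with $c\in S_u$ are unlucky.

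Suppose all these bounds hold through stage $t$. Then the neighbors of any $v$ have marked at most $b/4+Tb^{2/3}\le b/2$ colors of $S_v$. So only unlucky vertices stay uncolored. For $t<T$ we have $e^{-a_t/2}\le a_{t+1}^{-2}$ and $b/a_{t+1}^2\ge b^{3/4}$, and $I_{t+1}$ follows.

Thus the center of the ball stays uncolored with probability at most
$$b^{O(T)}\exp(-2b^{1/3})+\exp(-b^{1/8}/2)=O(1/b).$$

**Cost.** Each vertex needs $Tb\log b$ bits for its marks. Draw them from (F3), with a separate seed, $k=b^{2T}$ and $\delta=1/b$. This adds at most $1/b$ to the failure probability. The seed has $b^{O(T)}+O(\log\log n)=O(\log x)$ bits. Collecting the balls takes $O(\log T)$ rounds by (F1). ∎

**Lemma 5.** Suppose the colors are divided into $t$ parts, and restricting the lists to any one part gives nonempty lists and contention at most $2^{-10}$. There is a one-round LOCAL procedure with an $O(\log x+t)$-bit shared seed that leaves each vertex uncolored with probability at most $2^{1-t}$.

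*Proof.* In part $i$, every vertex proposes a uniform color of its list from that part, using five-wise choices with seed $z_i$. A neighbor of $v$ proposes the same color as $v$ with probability at most $2^{-10}+\Delta^{-13}\le1/4$. Each vertex takes its first proposal that has no conflict. Generate $z_1,\dots,z_t$ by (F4), and let $W_i$ be the set of seeds for which $v$ has a conflict in part $i$. ∎

### The deterministic algorithm

Let $\kappa=2^{-14}$.

**Lemma 6.** Let $x^{30}\le D\le3\Delta$. An instance with maximum degree at most $D$, lists of size at least $D/x^2$ and contention at most $\kappa$ can be colored completely in $O(\log\log^*n)$ deterministic rounds.

*Proof.* Fix the weights $\omega_u=1/|L_u|$ from the initial lists, and let $B=x^8$. Define $t_1,\dots,t_4$ as follows:

- $t_4$ is the least power of two that is at least $\log n+2$;
- for $p=3,2$, $t_p$ is the least power of two that is at least $\log t_{p+1}+2$;
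- $t_1=1$.

Let $b$ be the least power of 256 that is at least $t_2^2$. Since $t_2=\Theta(\log\log\log n)$, this $b$ suits Lemma 4.

We run four phases. At the start of phase $p$, every $v$ will satisfy
$$\sum_{u\in N(v),\ u\text{ uncolored}}\omega_u\le\kappa/t_p.\tag{3}$$
For $p=1$ this is the hypothesis.

Hash the colors to $[4]\times[B]\times[t_4]$. For $i\in[t_p]$, *cell* $(p,j,i)$ contains the colors with first coordinates $p,j$ and third coordinate congruent to $i$ modulo $t_p$. Since $\sqrt{|L_v|}\ge x^{14}$, balancing gives each list at least $|L_v|/(8Bt_p)$ colors in each such cell. Different phases use disjoint colors.

In phase $p$, hash the uncolored vertices to $B$ classes, balancing the weight of each neighborhood in each class. The error is at most $(x^2/D)\,x\sqrt D\le x^{-12}$. By (3), each of these weights is at most $2\kappa/(Bt_p)$. Hence class $j$, with its lists restricted to any cell $(p,j,i)$, has contention at most $16\kappa=2^{-10}$.

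In phase 1, each class runs Lemma 4 on its cell. In phases 2–4, it runs Lemma 5 on its $t_p$ cells.

For $p\le3$ the seeds are short, since $t_p=O(\log\log n)$. Each vertex stays uncolored with probability at most $1/(2t_{p+1})$. Apply (2) to the uncolored weight in each neighborhood, with $\Gamma=2\kappa/B$. This weight becomes at most
$$\frac{\kappa}{2t_{p+1}}+\frac{2\kappa}{x^3}\le\frac{\kappa}{t_{p+1}},$$
which is (3) for the next phase.

In phase 4, all classes share one $O(\log n)$-bit seed. Each vertex fails with probability at most $2^{1-t_4}\le1/(2n)$. So (F2) finds a seed that colors every remaining vertex. ∎

## 5. Clustered instances

**Lemma 7.** Let $\beta\ge1$ be a constant and $x^{30}\le D\le3\Delta$. Let $H$ have maximum degree at most $D$, and let its vertices be partitioned into clusters of size at most $2\Delta$. Write $K(v)$ for the cluster of $v$ and $s_v=|L_v|-d_v$. Suppose that, for all $v$,
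$$|L_v|\ge D/15,\qquad s_v\ge D/x^2,\qquad|K(v)\,\triangle\,N[v]|\le\beta s_v.$$
Then $H$ can be colored in $O(\log\log^*n)$ deterministic rounds.

*Proof.* Call $v$ *tight* if $s_v\le D/(60\beta)$. A tight vertex satisfies
$$D/30\le|L_v|-2\beta s_v\le|K(v)|\le|L_v|+\beta s_v\le2D.$$

Split vertices and colors into $B=x^8$ classes. Balance the split on all lists, clusters, neighborhoods and sets $N(v)\setminus K(v)$. On sets of size at most $2D$, the error is at most $x\sqrt{2D}\le D/x^{10}\le s_v/B$. In particular, every vertex has at most $2D/B$ neighbors in each class.

Let $K'$ and $L'_v$ be the parts of $K(v)$ and $L_v$ in the class of $v$. For tight $v$:

- $|K'|\ge D/(40B)$;
- $|K'|-|L'_v|\le(\beta+2)s_v/B$;
- $v$ has at most $(\beta+1)s_v/B$ neighbors in its class outside $K'$.

**The matching trial.** For every nonempty intersection $K'$ of a cluster with a class, do the following. For this trial only, trim each list $L'_v$ with $v\in K'$ to $\min(|L'_v|,|K'|)$ colors. The bipartite graph joining the vertices of $K'$ to their colors now has maximum degree at most $|K'|$. By König's edge-coloring theorem, its edges split into $|K'|$ matchings, which can be found in polynomial time.

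Each $K'$ picks one of its matchings uniformly, using five-wise choices with one short seed per class. A matched vertex proposes its matched color. It keeps that color unless a neighbor proposes the same one.

Under independent choices, $v$ is unmatched with probability $\max(0,|K'|-|L'_v|)/|K'|$. It proposes any given color with probability at most $1/|K'|$. So it conflicts with a given neighbor outside $K'$ with probability at most $1/|K'|$, and there are no conflicts inside $K'$. For tight $v$ we get
$$\Pr[v\text{ stays uncolored}]\le40(2\beta+3)\frac{s_v}{D}+\Delta^{-13}\le201\beta\,\frac{s_v}{D}.$$
For other vertices the last expression exceeds 1, so the bound holds for all $v$.

**Reduction to low contention.** For each $v$, the sum of $1/s_u$ over its uncolored neighbors $u$ has expectation at most $201\beta$. Each class contributes at most $\Gamma=2x^2/B$. By (2), we can fix the seeds so that all these sums are at most $201\beta+2/x\le202\beta$.

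Split the uncolored vertices into $g$ groups, where $g\ge404\beta/\kappa$ is a constant power of two. Balance these sums, again with error at most $x^{-12}$. Within each group they are then at most $\kappa$.

Color the groups one after another by Lemma 6. The lemma applies because slack does not decrease, so an uncolored vertex $u$ always has at least $s_u\ge D/x^2$ colors. ∎

## 6. Proof of Proposition 3

In this section, $N(v)$ and $d_v$ refer to the whole graph of Proposition 3.

### Step 1: Clusters

Let $Q=\Delta+1$, and define
$$\rho(u,v)=Q-|N[u]\cap N[v]|,\qquad\zeta_v=Q-\frac1Q\sum_{u\in N[v]}|N[u]\cap N[v]|.$$
The quantity $\zeta_v$ measures the sparsity of $v$. Closed neighborhoods have size at most $Q$, so $\rho$ satisfies the triangle inequality, and $|N[u]\setminus N[v]|\le\rho(u,v)$.

Let $m_v$ be the number of non-adjacent pairs in $N(v)$. The sum defining $\zeta_v$ counts the ordered pairs in $N[v]$ that are equal or adjacent, so it equals $(d_v+1)^2-2m_v$. We obtain
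$$Q\zeta_v=Q(\Delta-d_v)+\sum_{u\in N[v]}\rho(u,v),\tag{4}$$
$$\zeta_v\le2(\Delta-d_v)+2m_v/\Delta,\tag{5}$$
$$\zeta_u\le\zeta_v+2\rho(u,v).\tag{6}$$
For (6), a pair counted for $v$ but not for $u$ has an entry in $N[v]\setminus N[u]$. There are at most $2Q\rho(u,v)$ such pairs.

Call $v$ *dense* if $\zeta_v\le Q/16$. Suppose $u,v$ are dense and $\rho(u,v)\le Q/2$. Average the inequality $\rho(u,v)\le\rho(u,w)+\rho(w,v)$ over the at least $Q/2$ vertices $w\in N[u]\cap N[v]$. By (4), this gives $\rho(u,v)\le2(\zeta_u+\zeta_v)\le Q/4$.

Hence "$\rho\le Q/2$" is an equivalence relation on the dense vertices. Its classes are our clusters, and every other vertex is a singleton cluster. The clusters can be computed from constant-radius balls. We claim that
$$|K(v)\,\triangle\,N[v]|\le66\zeta_v.\tag{7}$$

Each $u\in K(v)\setminus N[v]$ has at least $Q/2$ neighbors in $N[v]$. By (4), at most $Q\zeta_v$ edges leave $N[v]$. So $|K(v)\setminus N[v]|\le2\zeta_v$. This also shows that clusters have size at most $2\Delta$.

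It remains to show $|N(v)\setminus K(v)|\le64\zeta_v$. This is trivial if $\zeta_v>Q/32$. Otherwise, by (6), every neighbor $u$ with $\rho(u,v)\le Q/64$ is dense and lies in $K(v)$. By (4), there are at most $64\zeta_v$ other neighbors. This proves (7).

### Step 2: A put-aside set

Let $\tau=\Delta/x^{35}$. We construct a set $P$ with three properties.

- **(P1)** Every edge inside $P$ lies inside a cluster.
- **(P2)** Every vertex has at most $x^{40}$ neighbors in $P$.
- **(P3)** Every $v$ with $\zeta_v\le\tau$ has at least $x^{33}$ neighbors in $P$.

Let $W=\{u:\zeta_u\le5\tau\}$. If $\zeta_v\le\tau$, then (4) gives $d_v\ge\Delta-\tau$, and at most $Q/2$ neighbors $u$ have $\rho(u,v)>2\tau$. By (6), $v$ has at least $\Delta/3$ neighbors in $W$.

Let $F$ be the graph on $W$ formed by the edges between different clusters. By (7), its degrees are $O(\tau)$.

Thin $W$ 461 times, with respect to all neighborhoods in the input graph and in $F$. By (1), the resulting set $W'$ satisfies:

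- $F[W']$ has maximum degree $O(x^4)$;
- $|N(v)\cap W'|=O(x^{39})$ for all $v$;
- $|N(v)\cap W'|=\Omega(x^{39})$ if $\zeta_v\le\tau$.

Now sample from $W'$ at rate $x^{-5}$. Let $P$ consist of the sampled vertices that have no sampled $F$-neighbor. Then (P1) holds. For every $v$ we balance two sums.

The first counts sampled neighbors of $v$. Its error is $O(x^{20.5})$. So it is $O(x^{34})$ for all $v$, and $\Omega(x^{34})$ if $\zeta_v\le\tau$.

The second counts pairs $(u,u')$ of sampled vertices with $u\in N(v)$ and $uu'\in F$. It has $M=O(x^{43})$ and $\Lambda=O(x^4)$. Its mean is $O(x^{33})$ and its error is $O(x^{24.5})$.

The first count gives (P2). Subtracting the second from the first gives (P3).

### Step 3: Slack generation

For a partial coloring, the *savings* of $v$ is the number of its colored neighbors, minus the number of distinct colors of its initial list that appear on them. We color some vertices outside $P$ so that every $v$ has at most $\Delta/4$ colored neighbors, and savings at least
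$$\frac{m_v}{1210\Delta}-O(\Delta/x^{39}).\tag{8}$$

Split the colors, and the vertices outside $P$, into $B=x^{80}$ classes. Put $D=\Delta/B$. For every vertex $v$ and every class $j$, let $L_v^j$ and $N_j(v)$ be its colors and neighbors in class $j$. Let $m_{v,j}$ count the non-adjacent pairs in $N_j(v)$. Balancing and (P2) give
$$0.9D\le|L_v^j|\le1.1D,\qquad|N_j(v)|\le1.1D,\qquad m_{v,j}\ge\frac{m_v-\Delta x^{40}}{B^2}-x\Delta^{3/2}.$$
The last bound uses $M\le\Delta^2/2$ and $\Lambda\le2\Delta$.

Class $j$ runs the following procedure with five-wise choices. Each of its vertices $u$, with probability $1/10$, proposes a uniform color of $L_u^j$. It keeps the color unless a neighbor proposes the same one. Thus each color of $L_u^j$ is proposed by $u$ with probability between $1/(11D)$ and $1/(9D)$.

Fix any $v$ and $j$. We bound the expected savings of $v$ from class $j$. Every term in the union bounds below involves at most three choices. So we may compute as if the choices were independent, at a total cost of $\Delta^{-13}$.

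Let $Y=\{u\in N_j(v):|L_u^j\setminus L_v^j|\ge D/4\}$. A vertex $u\in Y$ keeps a color outside $L_v$ with probability at least
$$\frac D4\cdot\frac1{11D}\Big(1-\frac{1.1}9\Big)\ge\frac1{88}.$$
Each vertex that does so contributes 1 to the savings.

Next, let $u,w\in N_j(v)\setminus Y$ be non-adjacent. Each of their lists contains at least $0.65D$ colors of $L_v^j$, so they share at least $0.2D$ such colors $c$. Consider the event that $u$ and $w$ propose $c$, and no other vertex of $N_j(u)\cup N_j(w)\cup N_j(v)$ does. Its probability is at least
$$\frac1{(11D)^2}\Big(1-\frac{3.3}9\Big)\ge\frac1{242D^2}.$$
For fixed $c$, these events are disjoint for different pairs, and each contributes 1 to the savings. So each pair contributes at least $1/(1210D)$ in expectation.

At most $1.1D|Y|$ non-adjacent pairs meet $Y$, and $1.1/1210<1/88$. Hence the expected savings from class $j$ is at least $m_{v,j}/(1210D)-\Delta^{-13}$. Savings add over classes, so the total expectation is at least
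$$\frac1{1210}\Big(\frac{m_v}\Delta-x^{40}-x^{161}\sqrt\Delta\Big)-1=\frac{m_v}{1210\Delta}-O(\Delta/x^{89}).$$
The expected number of colored neighbors is at most $\Delta/10+1$.

Apply (2) to both quantities, with $\Gamma=1.1D$. The error is $1.1\Delta/x^{39}$. This proves (8) and the bound of $\Delta/4$.

Let $U_0$ be the set of uncolored vertices outside $P$, and let $\sigma_v$ be the slack of $v\in U_0$ in $U_0$. Then $\sigma_v$ is the sum of the initial slack of $v$, its savings, and $|N(v)\cap P|$. The initial slack is at least $\max(1,\Delta-d_v-\Delta^{0.9})$. By (5) and (8),
$$\sigma_v\ge\zeta_v/2420-O(\Delta/x^{39}).$$
Combining this with (P3), we have
$$\sigma_v\ge x^{33}\ \text{ for all }v\in U_0,\qquad\sigma_v\ge\zeta_v/2500\ \text{ if }\zeta_v>\tau.\tag{9}$$
The current list of $v$ has size
$$\sigma_v+|N(v)\cap U_0|\ge\Delta-\Delta^{0.9}-\Delta/4\ge\Delta/2.\tag{10}$$

### Step 4: Coloring in a constant number of levels

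Thin $U_0$ with respect to the sets $N(v)$ and $K(v)\triangle N[v]$. This gives $U_0\supseteq U_1\supseteq\dots\supseteq U_{470}$. Put $U_{471}=\emptyset$. By (1) and (10), for $j\le470$,
$$\sigma_v+|N(v)\cap U_j|\ge\frac{\Delta}{4x^j}-x^4\ge\frac{\Delta}{5x^j}.\tag{11}$$

For $i=0,\dots,470$ in turn, color the graph $H$ induced by $U_i\setminus U_{i+1}$ using Lemma 7. We take $D=3\Delta/x^i\ge x^{30}$ and restrict the clusters to $H$. We now check the hypotheses.

*Degrees.* They are at most $2\Delta/x^i+x^4\le D$, by (1).

*Lists.* When level $i$ starts, the slack of $v$ in $U_i$ is at least $\sigma_v$. So $|L_v|\ge\sigma_v+|N(v)\cap U_i|\ge D/15$, by (11).

*Slack.* In $H$ we have $s_v\ge\sigma_v+|N(v)\cap U_{i+1}|$. For $i<470$, this is at least $D/(15x)$ by (11). For $i=470$, it is at least $x^{33}\ge D$ by (9). In both cases $s_v\ge D/x^2$.

*Clusters.* By (1) and (7), at most $132\zeta_v/x^i+x^4$ vertices of $K(v)\triangle N[v]$ lie in $H$. We have $x^4\le s_v$. If $\zeta_v>\tau$, then $\zeta_v\le2500s_v$ by (9). Otherwise $\zeta_v/x^i\le D/x^{35}\le s_v$. So the last hypothesis holds with an absolute constant $\beta$.

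### Step 5: Finishing

Only $P$ remains uncolored, and its vertices have positive slack in $P$. By (P1), the parts of $P$ in different clusters are not adjacent. Collect each part on one machine and color it greedily.

The algorithm makes $O(1)$ calls to Lemma 7, and everything else takes $O(1)$ rounds. All local computation is polynomial. This proves Proposition 3, and with it Theorem 1(a). ∎

## 7. Small degrees: proof of Theorem 1(b)

Assume $\Delta<\log^Cn$, and trim each list to $d_v+1$ colors. Let $x$ be the least power of two that is at least $\log^Cn+1$.

Let $T$ be the round bound of (F5) for at most $x^6$ vertices with identifiers in $[4x^{28}]$. Put
$$r=2T+4,\qquad R=40r\log x,\qquad\lambda=3+r\log x+\lceil4\log n/R\rceil.$$
Then $r$ and $R$ are $(\log\log n)^{O(1)}$, and $R\lambda=O(\log n)$.

**Making every ball small.** Run $R$ color trials. Each draws a function $h$ to $[4]\times[x]$ from the family of Lemma 2, using an independent $O(\lambda)$-bit seed. The total seed length is $O(\log n)$.

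An uncolored vertex $u$ is *active* if the first coordinate of $h(u)$ is 1. It then proposes the color of its current list indexed by the second coordinate modulo $|L_u|$. It keeps the color unless a neighbor proposes the same one. For truly random $h$, an active vertex proposes any given color with probability at most $2/|L_u|$.

Condition on the earlier trials, and fix a set $Z$ of $x^6$ uncolored vertices. We apply Lemma 2 to two sums.

- The number of active vertices in $Z$ has mean $x^6/4$ and error $x^4$.
- The number of pairs $(u,u')$, with $u\in Z$ and $u'$ a neighbor proposing the same color, has mean at most $x^6/8$. This is because $u$ has fewer than $|L_u|$ uncolored neighbors. Here $M\le x^7$ and $\Lambda\le4x$, so the error is at most $2x^5$.

So, except with probability $2^{1-\lambda}$, the trial colors at least $x^6/8-x^4-2x^5\ge|Z|/10$ vertices of $Z$.

Now fix a radius-$r$ ball. It has at most $x^r$ vertices. Call a trial *bad* if the ball starts it with at least $x^6$ uncolored vertices and fewer than $1/20$ of them become colored.

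If the ball has at least $x^6$ uncolored vertices, disjoint sets $Z$ cover at least half of them. So each trial is bad with conditional probability at most $2x^r2^{-\lambda}$. The probability of at least $R/2$ bad trials is at most
$$2^R(2x^r2^{-\lambda})^{R/2}=(8x^r2^{-\lambda})^{R/2}\le n^{-2}.$$
If there are fewer than $R/2$ bad trials, the ball ends with fewer than $x^6$ uncolored vertices, since $x^r(19/20)^{R/2}<1$.

Collect all balls of radius $r+2R$. This takes $O(\log\log\log n)$ rounds and $x^{O(R)}=n^{o(1)}$ words per vertex. For any seed, each vertex can now count the vertices left uncolored in its radius-$r$ ball. By (F2), we find a seed for which all these counts are below $x^6$. Let $G'$ be the remaining uncolored graph.

**Finishing.** We use the simulation argument of [CKP19]. Take a prime $q\in[x^{14},2x^{14}]$, and let $f_v$ be the polynomials from Section 3, now over $\mathbb F_q$.

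Each $v\in G'$ chooses $a$ such that $f_v(a)\ne f_u(a)$ for all other $u$ within distance $r$ in $G'$. Only $O(x^6\log n)<q$ values are excluded. The names $(a,f_v(a))$ come from a set of size at most $4x^{28}$, and they are distinct within distance $r$.

Run (F5) on $G'$ with these names, as if $G'$ had at most $x^6$ vertices. For any $v$, the radius-$(T+2)$ ball in $G'$ induces a valid input to that algorithm. It has fewer than $x^6$ vertices, distinct names, and lists larger than degrees. The outputs at $v$ and its neighbors are the same on this input as on $G'$. Hence the coloring of $G'$ is proper and respects the lists.

By (F1), computing the names and simulating (F5) takes $O(\log\log\log n)$ rounds and $n^{1+o(1)}$ total space. ∎
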